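\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Umbrellas and regular homotopy of tight surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tight immersion, two-piece property, regular homotopy,
Arf--Brown invariant, Whitney umbrella, saddle surface}

\begin{document}

\begin{abstract}
We show that every smooth immersion in Euclidean $3$-space of a closed surface
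with Euler characteristic at most $-2$ is regularly homotopic to a tight
immersion. This completes the classification, begun by U.~Pinkall, of the regular
homotopy classes which contain smooth tight surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\to\R^3$ be a smooth ($C^\infty$) immersion of a closed connected
surface, orientable or not, with Gaussian curvature $K$. Then
$$
\int_M|K|\,dA\ \geq\ 2\pi\bigl(4-\chi(M)\bigr),
$$
and $f$ is called \emph{tight} if equality holds. Equivalently, $f$ has the
\emph{two-piece property}: the preimage of every half-space is connected
\cite{BK,CR}. By the Gauss--Bonnet theorem, tightness also means that the total
positive curvature
$$
P(f):=\int_{\{K>0\}}K\,dA
$$
equals $4\pi$. By the work of N.~Kuiper \cite{Ku1,Ku2}, see also \cite{KP}, tight
immersions exist if $M$ is orientable or $\chi(M)\leq-2$, but not if $M$ is the
projective plane or the Klein bottle. F.~Haab \cite{Haab} excluded the remaining
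surface, which has $\chi=-1$. In 1986, having classified immersed surfaces up to
regular homotopy \cite{P1}, U.~Pinkall \cite{P2} took up the finer problem:
\emph{Which regular homotopy classes contain a tight immersion?} He found tight
representatives for all but finitely many classes, including all those with
$\chi<-9$, and showed that the twisted torus has none. Our main result is:

\begin{theorem}\label{thm:1}
If $\chi(M)\leq-2$, then every smooth immersion $f\colon M\to\R^3$ is regularly
homotopic to a smooth tight immersion.
\end{theorem}

Up to regular homotopy and reparametrization, an orientable surface of positive
genus has two immersions: the standard embedding, and a second one which is called
\emph{twisted}. With this terminology, the full answer to Pinkall's problem reads:

\begin{theorem}\label{thm:2}
A smooth immersion $f\colon M\to\R^3$ fails to be regularly homotopic to a smooth
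tight immersion if and only if $M$ is nonorientable with $\chi(M)\geq-1$, or $f$
is a twisted torus.
\end{theorem}

So the obstructions of Kuiper, Haab, and Pinkall are the only ones. To prove
Theorem~\ref{thm:1} we start from explicit tori and Klein bottles which satisfy
$P=4\pi$ but have Whitney umbrellas. We then cancel the umbrellas in pairs by
handles of nonpositive curvature. The main point is that an umbrella can first be
given a full turn about its axis without creating positive curvature, and that
this turn changes the regular homotopy class of the final surface.

\begin{note}\label{note:cervone}
The classes left open in \cite{P2} were studied in the polyhedral setting by
D.~Cervone. He corrected one of Pinkall's examples, and found tight polyhedra in
all but three of the undecided classes \cite{C1}. Later he settled two of these,
and conjectured that the last one, the twisted surface of genus two, has no tight
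immersion \cite{C3}. Theorem~\ref{thm:1} provides a smooth one. Polyhedral
examples do not by themselves decide the smooth problem, since there is a tight
polyhedral immersion with $\chi=-1$ \cite{C2}. We work only with smooth surfaces.
\end{note}

\begin{note}
The scheme of joining an inner part with $K\leq0$ to a convex outer part goes back
to Kuiper \cite{Ku2}. That two umbrellas \cite{W} may be traded for a tube with
figure-eight cross section is a familiar topological fact; our task is to control
both the curvature and the twisting of the tube. Harmonic parametrizations have
been used as a flexible substitute for minimal surfaces in, e.g., \cite{CLW}.
\end{note}

\section{Quadratic forms of immersed surfaces}

We begin by recalling Pinkall's classification \cite{P1}, see also \cite{HH}, and
deriving three rules for computing with it. Set $H:=H_1(M;\Z/2)$, and let
$x\cdot y$ denote the intersection form on $H$. An immersion $f\colon M\to\R^3$
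determines a function $q_f\colon H\to\Z/4$ which satisfies
\begin{equation}\label{eq:quad}
q_f(x+y)=q_f(x)+q_f(y)+2\,x\cdot y.
\end{equation}
If $c\subset M$ is an embedded circle, then $q_f(c)$ is the number of half twists,
modulo $4$, in the image of a thin band around $c$. This number is invariant under
regular homotopy of the band. It is $0$ for the right cylinder over a circle, and
$2$ for the right cylinder over the figure eight $(\cos\theta,\sin2\theta)$. The
\emph{Arf--Brown invariant} $\beta(f)\in\Z/8$ is defined \cite{Br} by
\begin{equation}\label{eq:gauss}
\sum_{x\in H}i^{\,q_f(x)}=\sqrt{\#H}\;e^{\pi i\beta(f)/4}.
\end{equation}
These invariants do not depend on the choice of inner product in $\R^3$, and they
change sign under a reflection.

\begin{proposition}[Pinkall \cite{P1}]\label{prop:pinkall}
Let $f,g\colon M\to\R^3$ be immersions. Then {\rm (i)} $f$ is regularly homotopic
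to $g$ if and only if $q_f=q_g$; and {\rm (ii)} $f$ is regularly homotopic to
$g\circ\Phi$, for some diffeomorphism $\Phi$ of $M$, if and only if
$\beta(f)=\beta(g)$.
\end{proposition}

By an \emph{oval} we mean a smooth simple closed plane curve with nonvanishing
curvature.

\begin{lemma}\label{lem:planar}
Suppose that $f$ maps an embedded circle $c$ into a plane, and is transversal to
that plane along $c$. If $f|_c$ is an oval, then $q_f(c)=0$. If $f|_c$ is affinely
equivalent to the figure eight, then $q_f(c)=2$.
\end{lemma}

\begin{proof}
In suitable coordinates, a band around $c$ is given by $(\gamma_s(\theta),s)$,
where the $\gamma_s$ are regular plane curves and $\gamma_0=f|_c$. The maps
$(\gamma_{ts}(\theta),s)$, $0\leq t\leq1$, form a regular homotopy between this
band and the right cylinder over $\gamma_0$.
\end{proof}

\begin{lemma}\label{lem:mod4}
We have $\beta(f)\equiv\chi(M)\pmod 2$. Further, let $c_1,\dots,c_k$, $k\geq0$, be
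disjoint two-sided circles in $M$ whose complement has an orientation which
extends across none of them. Then
$$
\beta(f)\equiv q_f(c_1)+\dots+q_f(c_k)\pmod 4.
$$
In particular, $\beta(f)\in\{0,4\}$ if $M$ is orientable.
\end{lemma}

\begin{proof}
Let $w\in H$ be the class such that $w\cdot x=x\cdot x$ for all $x$. Setting $y=x$
in \eqref{eq:quad} gives $q_f(x)\equiv x\cdot x\pmod2$. Hence
$$
-q_f(x)=q_f(x)+2\,w\cdot x=q_f(x+w)-q_f(w).
$$
So complex conjugation multiplies the sum in \eqref{eq:gauss} by $i^{-q_f(w)}$,
which means that $\beta(f)\equiv q_f(w)\pmod4$. The first claim follows, because
$w\cdot w\equiv\chi(M)\pmod 2$. For the second, note that a loop reverses
orientation exactly when it crosses $c_1\cup\dots\cup c_k$ an odd number of times.
Thus $w=c_1+\dots+c_k$, and \eqref{eq:quad} applies.
\end{proof}

Next let $A\subset M$ be a closed annulus with core circle $c$. Let
$\phi\colon A\to\R$ be a smooth function which equals $0$ near one boundary circle
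and $2\pi$ near the other. Write $R_\phi$ for the rotation of $\R^3$ through the
angle $\phi$ about a fixed axis, and extend $R_\phi$ to $M-A$ as the identity. We
say that an immersion $g$ differs from $f$ by a \emph{full turn along} $A$ if
$g=f$ outside $A$, and $dg$ is homotopic to $R_\phi\circ df$ through maps
$TM\to\R^3$ which are linear and injective on each tangent plane.

\begin{lemma}\label{lem:turn}
If $g$ differs from $f$ by a full turn along $A$, and $q_f(c)=2$, then
$\beta(g)=\beta(f)+4$.
\end{lemma}

\begin{proof}
Since $q_f(c)\neq0$, the circle $c$ does not separate $M$. So there is a loop
$\ell$ which crosses $A$ exactly once. For any fiberwise linear and injective map
$L\colon TM\to\R^3$, define $G_L\colon M\to\GL^+(3,\R)$ by
$$
G_L\circ df=L,\qquad G_L\bigl(df(e_1)\times df(e_2)\bigr)=L(e_1)\times L(e_2).
$$
Here $e_1,e_2$ is a basis of the tangent plane, the choice of which is immaterial.
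For $L=df$ the map $G_L$ is constant. For $L=R_\phi\circ df$ it equals $R_\phi$,
whose restriction to $\ell$ generates $\pi_1(\GL^+(3,\R))=\Z/2$. Hence $G_{dg}$ is
not null-homotopic, and so $g$ is not regularly homotopic to $f$. By
Proposition~\ref{prop:pinkall}(i), $q_g\neq q_f$.

By \eqref{eq:quad}, $q_g-q_f$ is additive. It vanishes on every $x$ with
$x\cdot c=0$, because such a class is a sum of circles in $M-A$. Therefore
$$
q_g(x)=q_f(x)+2\,x\cdot c=q_f(x+c)-2.
$$
So passing from $f$ to $g$ changes the sign of the sum in \eqref{eq:gauss}.
\end{proof}

\section{Deformations of saddle umbrellas}

In this section we show that Whitney umbrellas remain quite flexible under the
constraint $K<0$. Two elementary facts will be used throughout. First, the sign of
$K$ is invariant under affine transformations of $\R^3$. Second, if the components
of $f$ are harmonic functions of some local coordinates, then $K\leq0$ at all
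regular points, since the matrix of the second fundamental form in these
coordinates has trace zero.

\begin{definition}
A point $p$ is a \emph{Whitney umbrella} of a smooth map $f\colon M\to\R^3$ if
$df_p$ has rank one, and $f_x$, $f_{xy}$, $f_{yy}$ are linearly independent at $p$
in some (equivalently, any) coordinates $(x,y)$ with $f_y(p)=0$. The image of
$df_p$ is the \emph{axis} of the umbrella. We say that $f$ is \emph{admissible} if
it is an immersion except at finitely many Whitney umbrellas, and near each of
these it is harmonic in some local coordinates. In that case $P(f)$ is defined by
integrating over the regular points.
\end{definition}

The model umbrella is the map $(\Re\zeta,\zeta^2)\in\R\times\C$, where
$\zeta=x+iy$. It has negative curvature for a reason which is stable under
perturbation:

\begin{lemma}\label{lem:criterion}
Let $u$ be a smooth complex valued function. Suppose that at a point $\zeta\neq0$
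we have, for all unit vectors $X$,
$$
|D(u-\zeta^2)(X)|<2|\zeta|,\qquad |D^2(u-\zeta^2)(X,X)|<2.
$$
Then $(\Re\zeta,u)$ is an immersion with $K<0$ at that point.
\end{lemma}

\begin{proof}
The partial derivatives of the map are $(1,u_x)$ and $(0,u_y)$. They are
independent, because $|u_y-2i\zeta|<2|\zeta|$. Since a normal vector is orthogonal
to $(1,u_x)$, it may be scaled to have the form $(n,e)$ with $|e|=1$. The second
fundamental form is then a nonzero multiple of $\langle e,D^2u\rangle$. As
$D^2(\zeta^2)(X,X)=2X^2$, this form is positive when $X^2=e$ and negative when
$X^2=-e$.
\end{proof}

Fix a smooth function $\psi\colon\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and
$\psi=1$ on $[1,\infty)$. We let $\GL(2,\R)$ act on $\C=\R^2$.

\begin{lemma}\label{lem:slow}
Let $B_t$, $0\leq t\leq1$, be a smooth path in $\GL(2,\R)$, let $b>0$, and set
$$
\tau(\zeta):=\psi\Bigl(\frac1N\log\frac b{|\zeta|}\Bigr).
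$$
If $N$ is large, then $\bigl(\Re\zeta,\,B_{\tau(\zeta)}(\zeta^2)\bigr)$ is an
immersion with $K<0$ on $\C-\{0\}$.
\end{lemma}

Note that $\tau=0$ for $|\zeta|\geq b$, while $\tau=1$ near the origin.

\begin{proof}
For $N\geq1$ and $k=1,2$ we have $|D^k\tau|\leq CN^{-1}|\zeta|^{-k}$. Fix
$\zeta_0\neq0$, and set
$u(\zeta):=B_{\tau(\zeta_0)}^{-1}B_{\tau(\zeta)}(\zeta^2)$. Then, at $\zeta_0$,
$$
|D(u-\zeta^2)|\leq C'|\zeta_0|/N,\qquad |D^2(u-\zeta^2)|\leq C'/N,
$$
where $C'$ depends only on $\psi$ and the path. So Lemma~\ref{lem:criterion}
applies to $u$ at $\zeta_0$ as soon as $N>C'$. The given map differs from
$(\Re\zeta,u)$ by a linear automorphism of $\R\times\C$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $p$ be an umbrella of an admissible map $f$. Choose any affine identification
of $\R^3$ with $\R\times\C$ such that $f(p)=0$ and the axis is $\R\times\{0\}$. If
$D$ is a sufficiently small open disk about $p$, then {\rm (i)} $f$ is an immersion
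with $K<0$ on $D-\{p\}$; and {\rm (ii)} $f$ may be changed on a compact subset of
$D$, preserving {\rm (i)}, so that $f=(\Re\zeta,\zeta^2)$ near $p$, for a
coordinate $\zeta$ centered at $p$.
\end{proposition}

\begin{proof}
The first component of $f$ is harmonic and has nonzero differential at $p$. So it
is the real part of a conformal coordinate $\zeta$ centered at $p$. The second
component is harmonic in $\zeta$ and vanishes to second order. Hence it equals
$B(\zeta^2)+O(|\zeta|^3)$ for a real linear map $B$. At $p$ we have
$f_{xy}=(0,B(2i))$ and $f_{yy}=(0,B(-2))$, so $B$ is invertible. After replacing
$\zeta$ by $\bar\zeta$ if necessary, $\det B>0$. Thus
$$
f=\bigl(\Re\zeta,\,B(\zeta^2+E)\bigr),\qquad
|D^kE|\leq C|\zeta|^{3-k}\quad(k=0,1,2).
$$
The functions $\psi(|\zeta|/a)E$ satisfy the same estimates, with a constant
independent of $a>0$. So by Lemma~\ref{lem:criterion}, if $D$ is small, then (i)
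holds for $f$, and it still holds after $E$ is replaced by $\psi(|\zeta|/a)E$.
Choose $a$ so that $\{|\zeta|\leq a\}\subset D$. Then
$f=(\Re\zeta,B(\zeta^2))$ for $|\zeta|\leq a/2$. Now apply Lemma~\ref{lem:slow},
with $b=a/4$, to a path from $B$ to the identity.
\end{proof}

The last lemma of this section will let us put umbrellas in general position.

\begin{lemma}\label{lem:general}
Let $f$, $p$, and $D$ be as above, and $T$ be an affine map sufficiently close to
the identity. Then $f$ may be changed on a compact subset of $D$, preserving
{\rm (i)}, so that it coincides with $T\circ f$ near $p$.
\end{lemma}

\begin{proof}
Take $f+\mu\,(T\circ f-f)$, where $\mu$ is a smooth function with compact support
in $D$ which equals $1$ near $p$. The support of $d\mu$ is a compact subset of
$D-\{p\}$, and there the new map is $C^2$-close to $f$. Elsewhere it is locally
the composition of $f$ with an affine map close to the identity.
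\end{proof}

\section{Handles and cross-caps of nonpositive curvature}

We now perform two surgeries at umbrellas. In each case an explicit harmonic map
is inserted, so no positive curvature is created. Recall that a handle may be
attached at two points of a surface in two ways: given orientations near the two
points, these either extend over the handle or do not.

\begin{proposition}\label{prop:handle}
Let $p$, $p'$ be distinct umbrellas of an admissible map $f\colon M\to\R^3$, and
$M'$ be obtained from $M$ by attaching a handle at $p$ and $p'$, in either of the
two ways. Then there is an admissible map $f'\colon M'\to\R^3$ such that:
\begin{enumerate}
\item[(i)] $f'$ agrees with $f$ on the complement of arbitrarily small disks about
$p$ and $p'$, is an immersion with $K\leq0$ on the rest of $M'$, and satisfies
$P(f')=P(f)$;
\item[(ii)] $f'$ maps the core circle $c$ of the handle to an affine figure eight,
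in a plane to which $f'$ is transversal along $c$.
\end{enumerate}
If $f$ has no other umbrellas, then there are two such immersions whose
Arf--Brown invariants differ by $4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:general} we may assume that the two axes and $f(p)-f(p')$ span
$\R^3$. Choose affine coordinates $(x_1,x_2,x_3)$ in which $f(p)=(0,0,1)$,
$f(p')=(0,0,-1)$, and the axes at $p$ and $p'$ are the $x_1$- and $x_2$-directions
respectively. Apply Proposition~\ref{prop:normal} at $p$ with the identification
$(x_1,\,1-x_3+ix_2)$, and at $p'$ with $(x_2,\,1+x_3-ix_1)$. We obtain coordinates
$\zeta$ near $p$ and $\eta$ near $p'$ in which, respectively,
\begin{equation}\label{eq:models}
f=(\Re\zeta,\ \Im\zeta^2,\ 1-\Re\zeta^2),\qquad
f=(-\Im\eta^2,\ \Re\eta,\ -1+\Re\eta^2).
\end{equation}
Fix $0<a<1$ such that these formulas hold on the disjoint disks $|\zeta|\leq2a$
and $|\eta|\leq2a$.

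For small $\eps>0$, put $\delta:=1/\log(1/\eps)$, and let $Z$ be the cylinder given
by $|s|\leq\log(a/\eps)$ and $\theta\in\R/2\pi\Z$. On $Z$ set
$$
r:=\eps e^{s},\qquad \rho:=\eps e^{-s},\qquad
\zeta:=re^{i\theta},\qquad \eta:=\rho e^{i\theta}.
$$
Remove the disks $|\zeta|<a/2$ and $|\eta|<a/2$ from $M$, and glue in $Z$ by means
of $\zeta$ on $\{r\geq a/2\}$ and $\eta$ on $\{\rho\geq a/2\}$. This attaches a
handle in one of the two ways. The other way is covered by the same construction,
because \eqref{eq:models} remains valid when $(x_2,\zeta,\eta)$ is replaced by
$(-x_2,\bar\zeta,-\eta)$, and this reverses the orientation of just one of the
disks.

Define a harmonic map $F\colon Z\to\R^3$ by
\begin{equation}\label{eq:neck}
F:=\bigl(\Re\zeta-\Im\eta^2,\ \ \Re\eta+\Im\zeta^2,\ \
\delta s-\Re\zeta^2+\Re\eta^2\bigr).
\end{equation}
We claim that $F$ is an immersion when $\eps$ is small. Its partial derivatives
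are
\begin{align*}
F_s&=\bigl(r\cos\theta+2\rho^2\sin2\theta,\ -\rho\cos\theta+2r^2\sin2\theta,\
\delta-2(r^2+\rho^2)\cos2\theta\bigr),\\
F_\theta&=\bigl(-r\sin\theta-2\rho^2\cos2\theta,\ -\rho\sin\theta+2r^2\cos2\theta,\
2(r^2-\rho^2)\sin2\theta\bigr).
\end{align*}

Suppose first that $r,\rho\leq\sqrt\delta/4$. Then the third component of $F_s$ is
at least $3\delta/4$, while that of $F_\theta$ is at most $\delta|\sin\theta|/4$ in
absolute value. So at a singular point we would have $F_\theta=\lambda F_s$ with
$|\lambda|\leq|\sin\theta|/3$. The first two components of this equation are
\begin{align*}
r(\sin\theta+\lambda\cos\theta)&=-2\rho^2(\cos2\theta+\lambda\sin2\theta),\\
\rho(\sin\theta-\lambda\cos\theta)&=2r^2(\cos2\theta-\lambda\sin2\theta).
\end{align*}
Multiplying them, and using $r\rho=\eps^2$, we get
$$
\sin^2\theta+4\eps^2\cos^22\theta
=\lambda^2\bigl(\cos^2\theta+4\eps^2\sin^22\theta\bigr)
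\leq\frac{1+4\eps^2}{9}\,\sin^2\theta .
$$
For $\eps<1$ this forces $\sin\theta=\cos2\theta=0$, which is impossible.

Suppose next that $r\geq\sqrt\delta/4$, and use $\zeta=x+iy$ as a coordinate. Since
$\delta s=1+\delta\log r$, we may write $F=U+V$, where
\begin{equation}\label{eq:split}
U:=(\Re\zeta,\ \Im\zeta^2,\ 1-\Re\zeta^2+\delta\log r),\qquad
V:=(-\Im\eta^2,\ \Re\eta,\ \Re\eta^2).
\end{equation}
As $\eta=\eps^2/\bar\zeta$, we have $|DV|\leq C\eps^2/\delta$. Further,
$$
U_x=\bigl(1,\ 2y,\ (\delta r^{-2}-2)x\bigr),\qquad
U_y=\bigl(0,\ 2x,\ (\delta r^{-2}+2)y\bigr).
$$
These vectors are bounded independently of $\eps$, and
$|U_x\times U_y|\geq|U_y|\geq2r$. Hence
$$
|F_x\times F_y|\geq\sqrt\delta/2-C'\eps^2/\delta,
$$
which is positive for small $\eps$. The remaining case, $\rho\geq\sqrt\delta/4$,
follows by symmetry: the substitution $(s,\theta)\mapsto(-s,-\theta)$ exchanges $r$
and $\rho$, and turns $(F_1,F_2,F_3)$ into $(F_2,F_1,-F_3)$. This proves the claim.
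Since $F$ is harmonic, it has $K\leq0$.

On the fixed annulus $a/2\leq|\zeta|\leq a$, the map $f$ is an immersion with
$K<0$, and by \eqref{eq:split} $F\to f$ in $C^2$ as $\eps\to0$. So for small $\eps$
the interpolation $F+\psi(r/a)(f-F)$ is an immersion with $K<0$ there. The same
holds at the other end of $Z$. This defines $f'$. All changes were made where
$K\leq0$ both before and after, so (i) holds. On the circle $c:=\{s=0\}$,
$$
F=(\eps\cos\theta-\eps^2\sin2\theta,\ \eps\cos\theta+\eps^2\sin2\theta,\ 0),
$$
and the third component of $F_s$ is positive, which gives (ii).

Finally, suppose that $f$ has no other umbrellas. Return to the stage
\eqref{eq:models}, and write $f=(\Re\zeta,\zeta^2)$ on a disk $|\zeta|\leq2b$, using
the identification chosen at $p$. Apply Lemma~\ref{lem:slow} to the loop of
rotations $B_t=e^{2\pi it}$. It yields an admissible map $g$ which equals $f$
outside this disk, and inside is given by
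$$
g=(\Re\zeta,\ e^{i\phi}\zeta^2),\qquad \phi:=2\pi\tau.
$$
We have $P(g)=P(f)$, and $g=f$ outside a closed annulus
$A:=\{b'\leq|\zeta|\leq b\}$, where $\phi=2\pi$ near the inner boundary and $\phi=0$
near the outer one. Take $N$ so large that also $|\zeta|\,|d\phi|<2$. Let $R_\phi$ be
the rotation about $\R\times\{0\}$, and on $A$ set
$$
L_t:=R_\phi\circ\bigl(df+t\,(0,\,i\zeta^2d\phi)\bigr),\qquad 0\leq t\leq1.
$$
Then $L_0=R_\phi\circ df$, $L_1=dg$, and $L_t=df$ near $\partial A$. Each $L_t$ is
injective, because the first component of $L_t(\partial_x)$ is $1$, while
$L_t(\partial_y)=R_\phi(0,\,2i\zeta+it\zeta^2\phi_y)$ is nonzero.

Now attach the same handle to $f$ and to $g$, with $2a<b'$. The resulting
immersions $f'$ and $g'$ differ by a full turn along $A$. The core of $A$ is
isotopic in $M'$ to $c$, and $q_{f'}(c)=2$ by Lemma~\ref{lem:planar}. So
$\beta(g')=\beta(f')+4$ by Lemma~\ref{lem:turn}.
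\end{proof}

The second surgery will be needed only when $\chi(M)$ is odd.

\begin{proposition}\label{prop:crosscap}
If $f\colon M\to\R^3$ is admissible and has an umbrella, then the connected sum
$M\#\R P^2$ has an admissible map $f'$ with the same number of umbrellas as $f$,
and with $P(f')=P(f)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:normal} we may assume that $f=(\Re\zeta,\zeta^2)$ on a disk
$|\zeta|\leq2a$. With $Z$, $\zeta$, and $\eta$ as in the previous proof, consider
the harmonic map
$$
F:=\bigl(\Re(\zeta-\eta),\ \zeta^2+\eta^2\bigr)
=\bigl(2\eps\sinh s\cos\theta,\ 2\eps^2\cosh2s\;e^{2i\theta}\bigr).
$$
It is invariant under $(s,\theta)\mapsto(-s,\theta+\pi)$, so it descends to the
quotient of $Z$ by this involution, which is a M\"obius band. We have
\begin{align*}
F_s&=\bigl(2\eps\cosh s\cos\theta,\ 4\eps^2\sinh2s\;e^{2i\theta}\bigr),\\
F_\theta&=\bigl(-2\eps\sinh s\sin\theta,\ 4i\eps^2\cosh2s\;e^{2i\theta}\bigr).
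\end{align*}
If $s\neq0$, then the complex components of these vectors are nonzero and
orthogonal. If $s=0$, then the vectors are independent unless $\cos\theta=0$. So
$F$ has just one singular point on the M\"obius band, represented by $(0,\pi/2)$.
There $F_s=0$, while
$$
F_\theta=(0,-4i\eps^2),\qquad F_{s\theta}=(-2\eps,0),\qquad F_{ss}=(0,-8\eps^2)
$$
are independent. So this point is a Whitney umbrella. As $\eps\to0$, $F\to f$ in
$C^2$ on the annulus $a/2\leq|\zeta|\leq a$. Interpolating as before, we may
therefore replace the disk $|\zeta|\leq a$ by the M\"obius band, keeping $K\leq0$.
\end{proof}

\section{Tori and Klein bottles with umbrellas}

It remains to supply the maps on which the surgeries will be performed. Their
inner parts are harmonic annuli, which we close up as follows. Write
$\R^3=\C\times\R$.

\begin{lemma}\label{lem:close}
Let $W\colon[-2,2]\times\Sph^1\to\C$ be a harmonic function of $(s,\theta)$ such
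that $W(s,\cdot)$ is an oval for $1\leq|s|\leq2$. Then one may glue an annulus to
the two boundary circles of $[-1,1]\times\Sph^1$, and extend the map $(W,s)$ over it
as an immersion, so as to obtain a smooth map $f$ of a closed surface with
$P(f)=4\pi$. This surface is a torus if the ovals $W(\pm1,\cdot)$ have the same
orientation, and a Klein bottle otherwise.
\end{lemma}

\begin{proof}
For $1\leq|s|\leq2$, parametrize the oval at height $s$ by its outward normal
$e^{i\alpha}$, and let $h(s,\alpha)$ be its support function. These two parts of
the surface are then given by
$$
X(s,\alpha)=\bigl((h+ih_\alpha)e^{i\alpha},\ s\bigr).
$$
For any smooth $h$ with $h+h_{\alpha\alpha}>0$, this formula defines an immersion
with normal vector $n=(e^{i\alpha},-h_s)$, and
$$
\langle X_\alpha,n_\alpha\rangle=h+h_{\alpha\alpha},\qquad
\langle X_s,n_\alpha\rangle=0,\qquad \langle X_s,n_s\rangle=-h_{ss}.
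$$
So $K$ has the sign of $-h_{ss}$. In our case $h_{ss}\geq0$, since $(W,s)$ is
harmonic.

Choose smooth even functions $\mu\colon\R\to[0,1]$ and $v\colon\R\to[0,\infty)$ with
$\mu=1$ for $|s|\leq1.4$, $\mu=0$ for $|s|\geq1.6$, $v=0$ for $|s|\leq1.2$, and
$v''>0$ for $|s|>1.2$. Replace $h$ by
$$
\tilde h:=\mu(s)\,h+Cv(s),\qquad C>0.
$$
Then $\tilde h+\tilde h_{\alpha\alpha}>0$. Further, $\tilde h_{ss}\geq0$ if $C$ is
large, because $v''$ has a positive lower bound on $1.4\leq|s|\leq1.6$. So the new
surface still has $K\leq0$. It is unchanged for $|s|\leq1.2$, and for $|s|\geq1.6$
it is a surface of revolution of radius $Cv(s)$.

Continue the upper profile curve smoothly beyond $s=2$ by an arc of nonvanishing
curvature which moves away from the axis, passes over a highest point, and descends
until it meets the plane $s=0$ orthogonally. Let it end with a circular arc, so
that it joins its mirror image in $s=0$ smoothly. The mirror image continues the
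lower profile. Rotating the resulting curve closes up the surface. The set where
$K>0$ is the outer zone between the highest and the lowest circle. The Gauss map
takes this zone diffeomorphically onto the sphere minus its poles, so $P(f)=4\pi$.
The added annulus has $\alpha$ as its angular coordinate, and is attached by the
maps $\theta\mapsto\alpha$ at $s=\pm1$. This gives the last claim.
\end{proof}

\begin{proposition}\label{prop:base}
{\rm (i)} For every $m\geq1$, the torus has an admissible map with $P=4\pi$ and
exactly $2m$ umbrellas. {\rm (ii)} The Klein bottle has an admissible map with
$P=4\pi$ and exactly two umbrellas. Moreover, there is a circle $c_0$ of regular
points, whose complement is an annulus, and which is mapped to an oval in a plane
transversal to the surface along $c_0$.
\end{proposition}

\begin{proof}
The singular points of a map $f=(W,s)$ are the zeros of $W_\theta$. At such a point
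$$
f_s=(W_s,1),\qquad f_{s\theta}=(W_{s\theta},0),\qquad
f_{\theta\theta}=(W_{\theta\theta},0).
$$
So it is a Whitney umbrella exactly when it is a nondegenerate zero of $W_\theta$.
Let $\kappa>0$ be small. For (i), put $n:=m+1$ and
$$
W:=\sinh s\;e^{i\theta}+\kappa\cosh ns\;e^{in\theta}.
$$
This function is harmonic. For $1\leq|s|\leq2$ the curves $W(s,\cdot)$ are
$C^2$-close to positively oriented circles, so they are positively oriented ovals.
Further,
$$
W_\theta=ie^{i\theta}\bigl(\sinh s+\kappa n\cosh ns\;e^{im\theta}\bigr).
$$
The expression in parentheses can vanish only at the $2m$ values of $\theta$ where
$e^{im\theta}=\pm1$. For each of these it is a real function of $s\in[-2,2]$ with
positive derivative and exactly one zero, while its $\theta$-derivative is
imaginary and nonzero. So there are $2m$ zeros, all nondegenerate, and
Lemma~\ref{lem:close} gives (i).

For (ii), take the harmonic function
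$$
W:=\cosh s\cos\theta+i\bigl(\sinh s\sin\theta+\kappa\cosh2s\sin2\theta\bigr).
$$
For $1\leq|s|\leq2$ the curves $W(s,\cdot)$ are $C^2$-close to ellipses, whose
orientation is given by the sign of $s$. We have
$$
W_\theta=-\cosh s\sin\theta
+i\bigl(\sinh s\cos\theta+2\kappa\cosh2s\cos2\theta\bigr).
$$
The real part vanishes only on the lines $\theta=0$ and $\theta=\pi$, where its
differential is a nonzero multiple of $d\theta$. On each of these lines the
imaginary part has nonzero $s$-derivative and exactly one zero. So there are two
zeros, both nondegenerate. Now apply Lemma~\ref{lem:close}, and let
$c_0:=\{s=1\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

Tightness is not affected by reparametrization. So, by
Proposition~\ref{prop:pinkall}(ii), it suffices to find an immersion of $M$ with
$P=4\pi$ and the same Arf--Brown invariant as $f$. By Lemma~\ref{lem:mod4}, the
values to be realized are $0$ and $4$ if $M$ is orientable, and otherwise the four
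residues modulo $8$ with the parity of $\chi(M)$.

Suppose first that $\chi(M)=-2m$, where $m\geq1$. Take the torus with $2m$ umbrellas
from Proposition~\ref{prop:base}(i), and orient it. Group the umbrellas in pairs,
and apply Proposition~\ref{prop:handle} to each pair in turn. We obtain an immersion
with $P=4\pi$ of a closed surface with Euler characteristic $-2m$. For any
$0\leq k\leq m$, we may arrange that the orientation of the torus fails to extend
over exactly $k$ of the handles. The surface is then orientable if and only if
$k=0$. Applying Lemmas~\ref{lem:planar} and~\ref{lem:mod4} to the cores of these $k$
handles gives
$$
\beta\equiv2k\pmod4.
$$
Both residues modulo $8$ which satisfy this congruence occur, by the last assertion
of Proposition~\ref{prop:handle} applied to the final pair. Thus $k=0$ yields the
orientable surface with $\beta=0,4$, and $k=1$ yields the nonorientable surface with
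$\beta=2,6$. If $m\geq2$, then $k=2$ yields the nonorientable surface with
$\beta=0,4$.

For even $\chi(M)$, this leaves only the nonorientable surface with $\chi=-2$ and
$\beta=0,4$. Take the Klein bottle from Proposition~\ref{prop:base}(ii), and orient
the complement of $c_0$. This orientation does not extend across $c_0$. Cancel the
two umbrellas by a handle over which it does extend. The resulting surface is
nonorientable, has $\chi=-2$, and is immersed with $P=4\pi$. By
Lemmas~\ref{lem:planar} and~\ref{lem:mod4}, applied to $c_0$, we have
$\beta\equiv0\pmod4$. Again both values occur by Proposition~\ref{prop:handle}.

Finally, suppose that $\chi(M)=-2m-1$, where $m\geq1$. Apply
Proposition~\ref{prop:crosscap} once to the torus with $2m$ umbrellas, and then
cancel the umbrellas in pairs. We obtain two immersions of $M$ with $P=4\pi$, whose
invariants are $\beta_0$ and $\beta_0+4$ for some odd $\beta_0$. Their mirror images
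have invariants $-\beta_0$ and $-\beta_0+4$. Since
$-\beta_0\not\equiv\beta_0\pmod4$, these are all four odd residues modulo $8$. \qed

\begin{note}
The twisted surface of genus two corresponds to $m=1$ and $k=0$. It arises from the
harmonic annulus
$$
\bigl(\sinh s\;e^{i\theta}+\kappa\cosh2s\;e^{2i\theta},\ s\bigr)
$$
by joining its two umbrellas with the handle \eqref{eq:neck}. Of the two surfaces
obtained with and without the extra turn, exactly one is twisted.
\end{note}

\begin{question}
Our gluings use cutoff functions. Does every regular homotopy class with
$\chi\leq-2$ contain a real analytic tight immersion?
\end{question}

\section{Proof of Theorem \ref{thm:2}}

By Theorem~\ref{thm:1}, only the five surfaces with $\chi\geq-1$ need to be
considered. The three nonorientable ones have no smooth tight immersion at all, by
the theorems of Kuiper \cite{Ku1,Ku2} for $\chi=1,0$, and of Haab \cite{Haab} for
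$\chi=-1$. If $M$ is a sphere, then $H=0$. So by
Proposition~\ref{prop:pinkall}(i), $f$ is regularly homotopic to a round sphere,
which is tight. If $M$ is a torus and $f$ is not twisted, then $f$ is regularly
homotopic to a parametrization of the circular torus of revolution, which is tight
as well. Lastly, a twisted torus is never tight, by Pinkall's theorem
\cite{P2}. \qed

\end{document}
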